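# Unbounded two-mode geometric squeezing of condensates at any interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic modulation of a harmonic trap can squeeze both the cyclotron and the guiding-center mode of a Bose-Einstein condensate (BEC). The existing Floquet scheme rests on a time-averaged single-particle Hamiltonian, and at weak anisotropy it fails for Thomas-Fermi condensates. We construct a protocol under which both quadrature fluctuations and the cloud width decay exponentially, without saturation, at stroboscopic times. The result is proved for the full two-dimensional Gross-Pitaevskii equation, for any repulsive coupling, any finite-energy initial state and arbitrarily weak modulation. For a ground-state condensate, repulsion improves the squeezing, and we also show that a modulated anisotropy alone suffices. At equal small peak modulation, the rate is $6/\pi$ times that of the existing scheme. It equals the largest rate that any drive of this strength can achieve in an ideal gas.

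---

*Introduction* — Seen from a frame rotating at the trap frequency, harmonically trapped atoms move like charges in a magnetic field. Their motion splits into a cyclotron mode and a guiding-center mode. Fletcher *et al.* [1] squeezed the guiding-center mode with a rotating saddle potential; see Refs. [2,3] for the theory. The cloud then narrows to the width $\sigma_{\rm LLL}$ of the lowest Landau level, which is set by the unsqueezed cyclotron motion. Chen, Zhu, Zhang and Pu [4] showed that modulating the saddle squeezes both modes and takes the width below $\sigma_{\rm LLL}$.

Two limitations remain. First, the exponential law of Ref. [4] comes from an averaged Hamiltonian, and those authors expect corrections to end it after a finite time. Second, it is a single-particle law. Their simulations of a Thomas-Fermi condensate show only oscillations at modulation amplitudes near 0.1, and about 6.7 dB of squeezing at amplitudes near 0.4. Reference [5] attributed the analogous oscillations in a steadily rotating trap to superfluid stability, and found a quench that avoids them for anisotropies above about 0.2. That quench acts on the guiding center, and the width still tends to $\sigma_{\rm LLL}$. Spin-orbit coupling can squeeze the guiding centers of two spin components, but interactions suppress this effect too [6]. To our knowledge, no protocol has been shown to squeeze both Landau modes of an interacting condensate without bound.

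Here we give such a protocol and prove that it works, with no time averaging, variational ansatz or Thomas-Fermi approximation. We first dilate the cloud by a motion that interactions cannot detune. We then put the two trap axes a quarter oscillation out of step. From then on the cloud focuses only onto lines of growing length, and the effect of interactions, summed over all later times, is small.

*Hamiltonian* — We set $\hbar$, the atomic mass and the trap frequency to one. In the laboratory frame the Gross-Pitaevskii equation (GPE) is

$$
i\dot\psi=\big[h_K(t)+g|\psi|^2\big]\psi,\qquad h_K=\tfrac12\mathbf p^2+\tfrac12\,\mathbf r\cdot K(t)\,\mathbf r, \tag{1}
$$

where $\|\psi\|=1$ and $g\ge0$ includes the atom number. A *drive of strength* $\varepsilon$ is a piecewise smooth real symmetric matrix $K(t)$ with eigenvalues between $\omega_-^2=1-\varepsilon$ and $\omega_+^2=1+\varepsilon$. Throughout, $0<\varepsilon\le3/4$. The undriven energy is

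$$
E[\psi]=\langle h\rangle+\frac g2\int|\psi|^4,\qquad h=h_x+h_y,\qquad h_j=\tfrac12(p_j^2+r_j^2).
$$

We write $E_0=E[\psi(0)]$ and denote the positive ground state by $\phi_0$.

The cyclotron and guiding-center quadratures are

$$
\xi=\frac{x-p_y}2,\quad \eta=\frac{y+p_x}2,\qquad X=\frac{x+p_y}2,\quad Y=\frac{y-p_x}2 . \tag{2}
$$

The magnetic length is $l_B=1/\sqrt2$, and the standard quantum limit is $\Delta_{\rm SQL}=\sigma_{\rm LLL}=1/2$. Let $\Delta\xi_{\min}$, $\Delta X_{\min}$ and $\sigma_{\min}$ be the smallest standard deviations in the $\xi$-$\eta$, $X$-$Y$ and $x$-$y$ planes. Passing to the rotating frame turns each plane rigidly, so these three numbers are the same in both frames. By Eq. (2), all three are small once $x$ and $p_y$ are both squeezed.

The drives of Ref. [4] belong to this class. In terms of the peak strength $\varepsilon$, their leading-order rates are $\varepsilon/6$ for two-mode squeezing and $\varepsilon/4$ for the cyclotron mode alone.

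*Floquet Protocol* — We use frequency jumps, a familiar way to squeeze a single oscillator [7,8]. Define $\zeta>0$ and $T$ by

$$
\zeta T=\operatorname{artanh}\frac{\varepsilon}{1+\zeta^2},\qquad T=t_++t_-,\qquad t_\pm=\frac1{\omega_\pm}\Big(\frac\pi2\pm\arctan\frac{\zeta}{\omega_\pm}\Big). \tag{3}
$$

The solution is unique, and $\zeta=\varepsilon/\pi+O(\varepsilon^3)$. Put $t_0=\pi/(2\omega_+)$. Let $w(t)$ be $T$-periodic, equal to $1-\varepsilon$ on $(t_0,t_0+t_-)$ and to $1+\varepsilon$ on the rest of $[0,T]$. The solution of $\ddot f+wf=0$ with $f(0)=1$ and $\dot f(0)=0$ satisfies

$$
f(t_0)=0,\qquad \dot f(t_0)=-\omega_+,\qquad f(t+T)=-e^{\zeta T}f(t). \tag{4}
$$

These facts and the theorems below are proved in the Supplemental Materials (SM). The protocol has three stages.

**(I) Dilation.** Apply $K=w(t)\mathbb 1$ for $n_0$ periods. Isotropic driving of the two-dimensional GPE is solved exactly by rescaling lengths by a factor $b(t)$ that does not depend on $g$ [9–11], and parametric resonance amplifies $b$ [12]. Then set $K=\mathbb 1$ until $b$ reaches its next maximum $\Lambda$, at a time $t_1\le n_0T+\pi$. The result is

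$$
\psi(\mathbf r,t_1)=\Lambda^{-1}\phi(\mathbf r/\Lambda),\qquad E[\phi]=E_0,\qquad \Lambda\ge e^{\zeta n_0T}. \tag{5}
$$

This stage alone is not enough, since a rotationally symmetric state has neither mode squeezed.

**(II) Dephasing.** Let $k=\lceil 1/(2\varepsilon)\rceil$. For a time $t_c$, apply the static anisotropy $K=\operatorname{diag}(\omega_x^2,\omega_y^2)$, where

$$
\omega_xt_c=(k+\tfrac12)\pi,\qquad \omega_yt_c=k\pi,\qquad t_c=\pi\sqrt{k^2+\tfrac k2+\tfrac18}. \tag{6}
$$

Its strength is $\omega_x^2-1=1-\omega_y^2<1/(2k)\le\varepsilon$.

**(III) Periodic driving.** For $t=t_1+t_c+s$ with $s\ge0$, apply

$$
K=\operatorname{diag}\big(w(s+t_0),\,w(s)\big). \tag{7}
$$

The stroboscopic times are $\tau_n=t_1+t_c+nT$, and the accumulated gain is $G_n=\Lambda e^{\zeta nT}$.

To see the mechanism, let $u_j$ solve $\ddot u_j+K_{jj}u_j=0$ with $u_j(t_1)=\Lambda$ and $\dot u_j(t_1)=0$. For $g=0$, the operators $P_j=u_jp_j-\dot u_jr_j$ are constants of motion. By Eqs. (4) and (6), $u_x$ and $\dot u_y$ vanish at every $\tau_n$, and

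$$
P_j(t_1)=\Lambda p_j,\qquad P_x(\tau_n)=\pm\omega_xG_n\,x,\qquad P_y(\tau_n)=\pm G_n\,p_y. \tag{8}
$$

Thus $x$ and $p_y$ are both squeezed in proportion to $1/G_n$. Starting from the ideal-gas ground state, we have exactly

$$
\Delta x=\frac{l_B}{\omega_xG_n},\qquad \Delta\xi=\Delta X=\frac{\Delta_{\rm SQL}}{G_n}\sqrt{\frac{1+\omega_x^{-2}}2}. \tag{9}
$$

*Interacting BECs* — Our main result is that interactions change this law only by a bounded factor.

**Theorem 1.** *There are absolute constants $C_0$ and $C$ with the following property. Let $g\ge0$, and let $\psi(0)$ be any state of finite energy $E_0$. Choose $n_0$ so large that $\Lambda\ge2$ and*

$$
\beta\equiv C_0\,\frac{g\sqrt{E_0\ln\Lambda}}{\varepsilon\Lambda}\le1 . \tag{10}
$$

*Then, for every $n\ge0$, both ratios*

$$
\frac{\omega_xG_n\|x\psi(\tau_n)\|}{\|p_x\phi\|},\qquad \frac{G_n\|p_y\psi(\tau_n)\|}{\|p_y\phi\|} \tag{11}
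$$

*lie in $[e^{-\beta},e^{\beta}]$. In particular, at time $\tau_n$,*

$$
\max\{\Delta\xi_{\min},\Delta X_{\min},\sigma_{\min}\}\le\frac{e^\beta\sqrt{2E_0}}{G_n}\le C\sqrt{E_0}\;e^{-\zeta\tau_n}. \tag{12}
$$

Condition (10) is met after a dilation time of order $\varepsilon^{-1}\ln(2+g\sqrt{E_0}/\varepsilon)$. This time is not lost, because $\tau_n$ in Eq. (12) is counted from the start of stage I. The waveform depends on $g$ only through the choice of $n_0$. One drive therefore serves all states and atom numbers below a given value of $g\sqrt{E_0}$.

If $\psi(0)=\phi_0$, then $\phi=\phi_0$ up to a phase. Reflection symmetry gives $\Delta x=\|x\psi\|$ and $\Delta\xi^2=\Delta X^2=(\|x\psi\|^2+\|p_y\psi\|^2)/4$. Each quantity in Eq. (9) is then multiplied by a factor between $\chi e^{-\beta}$ and $\chi e^{\beta}$, where $\chi=\sqrt2\,\|p_x\phi_0\|$. In the SM we show that

$$
\chi<1\ \text{ for } g>0,\qquad \chi=O\big(g^{-1/4}\sqrt{\ln g}\big)\ \text{ as } g\to\infty. \tag{13}
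$$

For large enough $\Lambda$, the interacting condensate is thus squeezed *more strongly* than the ideal gas under the same drive. Repulsion narrows the initial momentum distribution, and Eq. (8) transfers that narrowness to the Landau quadratures.

*Squeezing by Anisotropy Alone* — The protocol above also modulates the mean trap curvature, whereas Ref. [4] modulates only the anisotropy. The extra control is not necessary.

**Theorem 2.** *There is an absolute $\varepsilon_0>0$ such that, for every $0<\varepsilon\le\varepsilon_0$ and every $g\ge0$, there is a drive*

$$
K(t)=\operatorname{diag}\big(1+\alpha(t),\,1-\alpha(t)\big),\qquad |\alpha|\le\varepsilon,
$$

*which is periodic after a finite time and has the following property. For $\psi(0)=\phi_0$, at all stroboscopic times $t$ of the periodic stage,*

$$
\max\{\Delta\xi_{\min},\Delta X_{\min},\sigma_{\min}\}\le C(g,\varepsilon)\,e^{-\zeta't}. \tag{14}
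$$

*The rate $\zeta'=\varepsilon/\pi+O(\varepsilon^2)$ does not depend on $g$.*

Hence there is no anisotropy threshold for two-mode squeezing at any interaction strength. The idea is that a rapidly oscillating quadrupole produces an isotropic ponderomotive potential. Applying it in bursts while the cloud contracts pumps the breathing motion and replaces stage I.

*Speed Limit* — Could other waveforms, or rotating trap axes, squeeze both modes faster? For the ideal gas they cannot.

**Theorem 3.** *Let $K(t)$ be any drive of strength $\varepsilon$, with arbitrarily moving axes. For $g=0$ and $\psi(0)=\phi_0$,*

$$
\Delta\xi_{\min}\,\Delta X_{\min}\ge\frac{1-\varepsilon}{1+\varepsilon}\,\Delta_{\rm SQL}^2\,e^{-2\zeta t}. \tag{15}
$$

*For any $g\ge0$ and any finite-energy initial state, $\Delta\xi_{\min}$ and $\Delta X_{\min}$ are each at least $e^{-\varepsilon t/2}/(4\sqrt{E_0})$.*

Equation (3) therefore gives the exact optimal two-mode rate of the ideal gas, and Theorem 1 attains this rate at every $g$. For $g>0$ we do not exclude a faster protocol, but its rate could exceed ours by a factor of at most $\varepsilon/(2\zeta)\approx\pi/2$.

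*Conclusion* — Within the two-dimensional GPE, arbitrarily weak trap modulation can squeeze the cyclotron mode, the guiding-center mode and the cloud width without limit, at any repulsive coupling. In an experiment, anharmonicity, timing errors, axial excitation during the compressions of stage I and corrections to mean-field theory will limit the gain. We have not estimated these effects or evaluated $C_0$. Theorem 2 is a statement of principle, since we give no practical bound on its preparation time.

---

# Supplemental Materials

Section I collects the properties of the drive and the scaling transformation. Section II proves Theorem 1, and Sec. III proves Eq. (13). Sections IV and V prove Theorems 2 and 3. An unlabelled norm is the spatial $L^2$ norm. Unless stated otherwise, $c$ and $C$ denote positive absolute constants.

## I. CLASSICAL MOTION AND SCALING

**Well-posedness.** We use the following result of Carles [13, Sec. 1.2], applied on each smooth piece of the drive. For $g\ge0$ and finite-energy data, Eq. (1) has a unique global solution such that $\psi$, $\nabla\psi$ and $\mathbf r\psi$ are continuous in time with values in $L^2$ and belong to $L^4_{t,\mathbf r}$ on bounded time intervals. Higher regularity of the data is preserved.

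**Polar variables.** For a solution of $\ddot u+K_{jj}u=0$, write $u=A\cos\theta$ and $\dot u=-A\sin\theta$. Then

$$
\dot\theta=1+(K_{jj}-1)\cos^2\theta,\qquad \frac{d\ln A}{dt}=(K_{jj}-1)\sin\theta\cos\theta. \tag{S1}
$$

In particular, $\tfrac14\le\dot\theta\le\tfrac74$ and $|d\ln A/dt|\le\varepsilon/2$.

**The waveform.** In Eq. (3), $\zeta(t_++t_-)$ increases from $0$ to $\infty$ with $\zeta$, because $z\operatorname{arccot}z$ is increasing for $z>0$. The right-hand side is positive and decreasing, so the root is unique.

On $[0,t_0]$ we have $f=\cos\omega_+t$. On the next interval, $f=-(\omega_+/\omega_-)\sin[\omega_-(t-t_0)]$. At $t_0+t_-$ this gives

$$
f=-\frac{\omega_+}{\sqrt{\omega_-^2+\zeta^2}},\qquad \dot f=\zeta f.
$$

The rest of the period lasts $\omega_+^{-1}\arctan(\zeta/\omega_+)$ and brings $f$ to a turning point, where

$$
f(T)=-\sqrt{\frac{\omega_+^2+\zeta^2}{\omega_-^2+\zeta^2}}=-e^{\zeta T}.
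$$

This proves Eq. (4). Equation (S1) now gives $\zeta\le\varepsilon/2$. From Eqs. (3) and (6) we then obtain

$$
T\le2\pi,\qquad \frac{\varepsilon}{4\pi}\le\zeta\le\frac\varepsilon2,\qquad t_0>1,\qquad t_->0.9,\qquad \frac\varepsilon2(\pi+t_c)<4. \tag{S2}
$$

For small $\varepsilon$ we have $T=\pi+O(\varepsilon^2)$, so $\zeta=\varepsilon/\pi+O(\varepsilon^3)$.

**Scaling.** Let $K$ be diagonal, and let $b_j>0$ solve the Ermakov equation $\ddot b_j+K_{jj}b_j=b_j^{-3}$. The standard substitution [9–11]

$$
\psi=\frac{1}{\sqrt{b_xb_y}}\,\phi\Big(\frac x{b_x},\frac y{b_y},t\Big)\exp\Big(i\sum_j\frac{\dot b_jr_j^2}{2b_j}\Big) \tag{S3}
$$

turns Eq. (1) into

$$
i\dot\phi=\Big[\frac{h_x}{b_x^2}+\frac{h_y}{b_y^2}+\frac{g|\phi|^2}{b_xb_y}\Big]\phi. \tag{S4}
$$

The Ermakov solution with initial value $\lambda$ and zero initial slope is $b_j=(u_j^2+v_j^2)^{1/2}$. Here $u_j$ and $v_j$ are the classical solutions with initial position and velocity $(\lambda,0)$ and $(0,1/\lambda)$.

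In stage I we take $\lambda=1$, and $b_x=b_y=b$. Equation (S4) is then the undriven GPE in the time variable $\int dt/b^2$, so $E[\phi]$ is conserved. Also $b(n_0T)\ge|f(n_0T)|=e^{\zeta n_0T}$. With the drive off, $b^2$ oscillates sinusoidally with period $\pi$, and at its maximum the phase in Eq. (S3) vanishes. This proves Eq. (5).

## II. PROOF OF THEOREM 1

In this section, time is measured from $t_1$. Take $u_j,v_j,b_j$ as above with $\lambda=\Lambda$, and define

$$
P_j=u_jp_j-\dot u_jr_j,\qquad R_j=\dot v_jr_j-v_jp_j,
$$

$$
I_m=\int_m^{m+1}\frac{dt}{b_xb_y},\qquad D=\sum_{m\ge0}\sqrt{I_m}.
$$

Using these operators to control a nonlinearity follows Carles [13–15], who also noted that line foci produce weaker nonlinear effects than point foci [14, Sec. 5]. Here we must control infinitely many foci, uniformly in $\varepsilon$.

### A. Accumulated effect of the interaction

**Lemma 1.** *Let $K$ be diagonal, of strength at most $3/4$. Let $\psi(0)=\Lambda^{-1}\phi(\mathbf r/\Lambda)$ with $E[\phi]\le\bar E$. There is an absolute $C_1$ such that, if $\beta_1\equiv C_1g\sqrt{\bar E}\,D\le1$, then*

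$$
e^{-\beta_1}\le\frac{\|J(t)\psi(t)\|}{\|J(0)\psi(0)\|}\le e^{\beta_1}
$$

*for all $t\ge0$ and all $J\in\{P_x,P_y,R_x,R_y\}$.*

*Proof.* We first bound the density $\rho=|\psi|^2$. Put

$$
M_j^2=\|P_j\psi\|^2+\|R_j\psi\|^2,\qquad \mathcal M=\tfrac12(M_x^2+M_y^2).
$$

Initially $\mathcal M=\langle\phi,h\phi\rangle\le\bar E$. The identities

$$
u_j\partial_j\rho=-2\operatorname{Im}(\bar\psi P_j\psi),\qquad v_j\partial_j\rho=2\operatorname{Im}(\bar\psi R_j\psi)
$$

and the Cauchy-Schwarz inequality give $b_j\|\partial_j\rho\|_{L^1}\le2M_j$. Multiplying the bounds $\rho\le\frac12\int|\partial_x\rho|\,dx$ and $\rho\le\frac12\int|\partial_y\rho|\,dy$ and integrating, we obtain

$$
\int|\psi|^4\le\tfrac14\|\partial_x\rho\|_{L^1}\|\partial_y\rho\|_{L^1}\le\frac{\mathcal M}{b_xb_y}. \tag{S5}
$$

Each $J$ commutes with $i\partial_t-h_K$ and is a real linear combination of a position and a momentum. Hence $\Phi=J\psi$ obeys

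$$
i\dot\Phi=h_K\Phi+N,\qquad N=g\big(2|\psi|^2\Phi-\psi^2\bar\Phi\big). \tag{S6}
$$

The kernel of the linear propagator $U(t,s)$ has modulus $(2\pi)^{-1}|d_xd_y|^{-1/2}$, where $d_j$ is the classical solution with data $(0,1)$ at time $s$ [13, Sec. 3]. Sturm comparison gives $d_j\ge\frac23\sin[\frac32(t-s)]$ for $0<t-s\le1$. Thus $\|U(t,s)\|_{L^1\to L^\infty}\le C/|t-s|$ on such intervals.

Together with unitarity, this implies the Strichartz estimates [16] with an absolute constant $S\ge1$. On an interval of length at most one that starts at $s$, they read

$$
\|\Phi\|_{L^4_{t,\mathbf r}}\le S\|\Phi(s)\|+S\|N\|_{L^{4/3}_{t,\mathbf r}},\qquad \|\Phi(t)-U(t,s)\Phi(s)\|\le S\|N\|_{L^{4/3}_{t,\mathbf r}}.
$$

Let $q=g\|\psi\|^2_{L^4_{t,\mathbf r}}$ on this interval. Hölder's inequality gives $\|N\|_{L^{4/3}_{t,\mathbf r}}\le3q\|\Phi\|_{L^4_{t,\mathbf r}}$. If $12S^2q\le1$, it follows that

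$$
\|\Phi\|_{L^4_{t,\mathbf r}}\le2S\|\Phi(s)\|,\qquad \Big|\ln\frac{\|\Phi(t)\|}{\|\Phi(s)\|}\Big|\le12S^2q. \tag{S7}
$$

Set $C_1=36S^2$, and suppose $\mathcal M$ first reaches $9\bar E$ at a finite time $t_*$. By Eq. (S5), the value of $q$ on $[m,m+1]\cap[0,t_*]$ satisfies $q_m\le3g\sqrt{\bar EI_m}$. Therefore $12S^2\sum_mq_m\le\beta_1\le1$. Equation (S7) applies on every interval and gives the claimed bounds up to $t_*$.

But then $\mathcal M(t_*)\le e^2\bar E<9\bar E$, a contradiction. So $\mathcal M<9\bar E$ for all times, and the same estimate holds for all times. ∎

### B. Summation over the foci

**Lemma 2.** *For stages II and III with $\Lambda\ge2$, we have $D\le C\sqrt{\ln\Lambda}/(\varepsilon\Lambda)$.*

*Proof.* Let $A_j,\theta_j$ be the polar variables of $u_j$, and put $c_j=|\cos\theta_j|$. Equation (S1) gives $A_j\le\Lambda e^{\varepsilon t/2}$. Since the Wronskian of $u_j$ and $v_j$ equals one, it also gives

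$$
1\le b_j(\dot u_j^2+\dot v_j^2)^{1/2}\le2b_j\Lambda e^{\varepsilon t/2}.
$$

Combining these bounds with $b_j\ge|u_j|$, we find on $[m,m+1]$ that

$$
b_j\ge\tfrac12A_j(c_j+\varrho_m),\qquad \varrho_m=\big(2\Lambda^2e^{\varepsilon(m+1)}\big)^{-1}.
$$

Define $W=A_xA_y(c_x+c_y)=A_y|u_x|+A_x|u_y|$. Then

$$
\frac1{b_xb_y}\le\frac4W\Big(\frac1{c_x+\varrho_m}+\frac1{c_y+\varrho_m}\Big).
$$

Because $\frac14\le\dot\theta_j\le\frac74$, the integral of each fraction over $[m,m+1]$ is at most $C\ln(1/\varrho_m)$. Hence

$$
I_m\le C\,\frac{\ln\Lambda+\varepsilon m}{\min_{[m,m+1]}W}. \tag{S8}
$$

In stage II, $u_j=\Lambda\cos\omega_jt$ and $A_j\ge\Lambda/2$. Moreover,

$$
|\cos\omega_xt|+|\cos\omega_yt|\ge|\sin[(\omega_x-\omega_y)t]|=\sin\frac{\pi t}{2t_c}\ge\frac t{t_c}.
$$

For $t\le1$, the left-hand side is also at least $\cos1$. Thus $W\ge c\Lambda^2(1+t)/t_c$.

In stage III, Eqs. (4), (S1) and (S2) give $A_j\ge c\Lambda e^{\zeta s}$, where $s=t-t_c$. Let $\Theta$ be the polar angle of $f$, which advances by $\pi$ in each period. Modulo $\pi$,

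$$
\theta_x-\theta_y=\Theta(s+t_0)-\Theta(s)\in\Big[\frac{t_0}4,\ \pi-\frac{T-t_0}4\Big].
$$

Since $t_0>1$ and $T-t_0>0.9$, we get $c_x+c_y\ge|\sin(\theta_x-\theta_y)|\ge\sin0.2$. Thus $W\ge c\Lambda^2e^{2\zeta s}$.

Inserting the two bounds into Eq. (S8) yields

$$
D\le\frac C\Lambda\Big[\sum_{m\le t_c}\sqrt{\frac{t_c\ln\Lambda}{1+m}}+\sum_{m>t_c}e^{-\zeta(m-t_c)}\sqrt{\ln\Lambda+\varepsilon m}\,\Big].
$$

By Eq. (S2), $t_c<8/\varepsilon$ and $\zeta\ge\varepsilon/(4\pi)$. Both sums are therefore at most $C\sqrt{\ln\Lambda}/\varepsilon$. ∎

### C. End of the proof

Take $\bar E=E_0$. By Lemma 2, we can choose $C_0$ so that $\beta_1\le\beta$. Since $\|P_j(0)\psi(0)\|=\|p_j\phi\|$, Lemma 1 and Eq. (8) give the bounds on the ratios (11).

The first inequality in Eq. (12) follows from Eq. (2), $\omega_x\ge1$ and $\|p_j\phi\|^2\le2E_0$. For the second, we return to the original clock. Equations (5) and (S2) give

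$$
G_n\ge e^{\zeta(\tau_n-\pi-t_c)}\ge e^{-4}e^{\zeta\tau_n}.\qquad∎
$$

## III. MOMENTUM WIDTH OF THE GROUND STATE

Let $\mu$ be the chemical potential, and put $L=h+g\phi_0^2-\mu$. Since $L\phi_0=0$ and $\phi_0>0$, the operator $L$ is nonnegative, with a simple zero eigenvalue and a gap above it.

Put $f_1=-\partial_x\phi_0$ and $f_2=x\phi_0$. Then

$$
Lf_2=f_1,\qquad (L+2g\phi_0^2)f_1=f_2,\qquad \langle f_1,f_2\rangle=\tfrac12.
$$

The Cauchy-Schwarz inequality for the form of $L$ gives

$$
\|f_1\|^4=\langle f_1,Lf_2\rangle^2\le\langle f_1,Lf_1\rangle\langle f_2,Lf_2\rangle=\tfrac14-g\|\phi_0f_1\|^2.
$$

Hence $\chi=\sqrt2\|f_1\|<1$ for $g>0$.

The large-$g$ bound is the known boundary-layer estimate [17]. With $R_{\rm TF}=(4g/\pi)^{1/4}$, the real state $R_{\rm TF}^{-1}\varphi(\mathbf r/R_{\rm TF})$ has energy

$$
\frac{\|\nabla\varphi\|^2}{2R_{\rm TF}^2}+R_{\rm TF}^2\int\Big(\frac{r^2}2\varphi^2+\frac\pi8\varphi^4\Big).
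$$

At unit norm, the integral is minimized by $\varphi^2=\frac2\pi(1-r^2)_+$. Replace this $\varphi$ by its linear interpolation on $1-d<r<1$ and renormalize. The integral changes by $O(d^2)$, while $\|\nabla\varphi\|^2=O(\ln d^{-1})$. Taking $d=R_{\rm TF}^{-2}$ and using the variational principle gives $\|\nabla\phi_0\|^2=O(R_{\rm TF}^{-2}\ln R_{\rm TF})$. This completes the proof of Eq. (13).

## IV. PROOF OF THEOREM 2

Stage II is already a pure anisotropy. We replace stage III first and then stage I.

### A. Periodic stage

At the end of stage II, $\theta_x=-\pi/2$ and $\theta_y=0$ modulo $\pi$. Fix $s_1\in[\pi/4,3\pi/4]$. Apply $\alpha=-\varepsilon$ for $0<s<s_1$, and then $\alpha=\varepsilon$ until the time $T'$ at which $\theta_x=\pi/2$.

For small $\varepsilon$, the time $T'=\pi+O(\varepsilon)$ depends continuously on $s_1$. Also $\theta_x=s-\pi/2+O(\varepsilon)$ and $\theta_y=s+O(\varepsilon)$. Subtracting the two angle equations (S1) gives

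$$
\theta_y(T')-\pi=-\int_0^{T'}\alpha\,(\cos^2\theta_x+\cos^2\theta_y)\,ds=\varepsilon(2s_1-\pi)+O(\varepsilon^2).
$$

By the intermediate value theorem, this vanishes for some $s_1=\pi/2+O(\varepsilon)$. Fix that value and repeat the waveform with period $T'$.

Both angles now advance by exactly $\pi$ per period, so $u_x=\dot u_y=0$ at every stroboscopic time. By Eq. (S1), each $\ln A_j$ increases per period by

$$
-\frac12\int_0^{T'}\alpha\sin2s\,ds+O(\varepsilon^2)=\varepsilon+O(\varepsilon^2).
$$

Let $\zeta'T'$ be the smaller of the two increments. Then $\zeta'=\varepsilon/\pi+O(\varepsilon^2)$, which is positive for $\varepsilon\le\varepsilon_0$.

The function $c_x+c_y$ is continuous and periodic. It never vanishes, because $c_y=1$ whenever $c_x=0$. Hence $W\ge c(\varepsilon)\Lambda^2e^{2\zeta's}$, and the proof of Lemma 2 gives $D\le C(\varepsilon)\sqrt{\ln\Lambda}/\Lambda$.

Choose $\Lambda_0\ge2$ so that Lemma 1 applies with $\bar E=E[\phi_0]+1$ for all $\Lambda\ge\Lambda_0$. Equation (14) then follows as in Sec. II C, once we have proved the next lemma.

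### B. Dilation by a weak quadrupole

**Lemma 3.** *Given $g$, $\varepsilon$ and $\Lambda_0$, there is a smooth $\alpha(t)$ with $|\alpha|\le\varepsilon$ that takes $\phi_0$ in finite time to $\Lambda^{-1}\phi(\mathbf r/\Lambda)$, with $\Lambda\ge\Lambda_0$ and $E[\phi]\le E[\phi_0]+1$.*

*Proof.* We use a large frequency $\nu$. Constants in this proof may depend on $g$, $\varepsilon$ and $\Lambda_0$, but not on $\nu$.

*Step 1: the drive.* As in inverse engineering [18], we prescribe the scale factors and solve for the trap. Given a smooth $\delta(t)$, define $b$ and $\alpha$ by $b(0)=1$, $\dot b(0)=0$ and

$$
\ddot b+\Big(1+\frac{\dot\delta^2}4\Big)b=\frac{\cosh2\delta}{b^3},\qquad \alpha=-\frac{\ddot\delta}2-\frac{\dot\delta\,\dot b}b-\frac{\sinh2\delta}{b^4}. \tag{S9}
$$

Substitution shows that $b_{x,y}=be^{\pm\delta/2}$ solve the Ermakov equations with $K_{jj}=1\pm\alpha$. Equation (S4) becomes

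$$
ib^2\dot\phi=\big[e^{-\delta}h_x+e^{\delta}h_y+g|\phi|^2\big]\phi. \tag{S10}
$$

Fix a smooth nonzero function $0\le a(t)\le1$ with compact support in $(0,\pi/2)$. The drive consists of cycles, each starting with $b=\lambda\in[1,\Lambda_0)$ and $\dot b=0$. With the clock reset at the start of a cycle, apply the burst

$$
\delta=\varepsilon\nu^{-2}a(t)\cos\nu t,\qquad 0\le t\le\pi/2.
$$

Then keep $\delta=0$ until $b$ reaches its next maximum $\lambda'$.

For large $\nu$, continuous dependence in Eq. (S9) shows that $b$, $1/b$ and $\dot b$ are bounded uniformly in $\lambda$. Hence $|\alpha|\le\varepsilon/2+O(\nu^{-1})\le\varepsilon$.

*Step 2: the gain per cycle.* Write the first equation in (S9) as $\ddot b+(1+\kappa)b=b^{-3}$, with

$$
\kappa=\frac{\dot\delta^2}4-\frac{\cosh2\delta-1}{b^4}=\frac{\varepsilon^2}{4\nu^2}\,a^2\sin^2\nu t+O(\nu^{-3}).
$$

Then $b\ge|u|$, where $\ddot u+(1+\kappa)u=0$ with data $(\lambda,0)$. The polar angle of $u$ is $t+O(\nu^{-2})$, so Eq. (S1) gives

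$$
\ln\frac{A(\pi/2)}\lambda=\frac{\varepsilon^2}{16\nu^2}\int_0^{\pi/2}a^2\sin2t\,dt+O(\nu^{-3})\ge c\nu^{-2}.
$$

After the burst, $u$ oscillates with amplitude $A(\pi/2)$. Therefore $\lambda'\ge\lambda e^{c\nu^{-2}}$. After at most $C\nu^2$ cycles we reach a maximum $\Lambda\ge\Lambda_0$ and stop. At that moment $\dot b=\delta=\dot\delta=0$, so Eq. (S3) has the required form.

*Step 3: the excess energy.* Let $\mathcal E=E[\phi]-E[\phi_0]$. It starts at zero and is constant between bursts. The flow with $\delta=0$ conserves $E$, and each $h_j$ commutes with $h$. Equation (S10) therefore gives

$$
b^2\dot{\mathcal E}=(e^{-\delta}-1)F_x+(e^{\delta}-1)F_y,\qquad F_j=g\operatorname{Im}\int\bar\phi^2(\partial_j\phi)^2. \tag{S11}
$$

Write $\phi=\gamma\phi_0+\phi_\perp$ with $\gamma=\langle\phi_0,\phi\rangle$. The identity

$$
\mathcal E=\langle\phi_\perp,L\phi_\perp\rangle+\frac g2\int\big(|\phi|^2-\phi_0^2\big)^2
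$$

and the gap of $L$ imply $\|\phi_\perp\|^2+\|\nabla\phi_\perp\|^2\le C\mathcal E$.

Now expand $F_j$ in $\phi_\perp$. The zeroth-order term vanishes because $\phi_0$ is real. After an integration by parts, the linear term is $|\gamma|^2\ell_j$, where

$$
\ell_j=\operatorname{Im}\big(\bar\gamma\langle\Xi_j,\phi\rangle\big),\qquad \Xi_j=-2g\big[\phi_0(\partial_j\phi_0)^2+\partial_j(\phi_0^2\partial_j\phi_0)\big].
$$

Each remaining term contains two factors from $\{\phi_\perp,\partial_j\phi_\perp\}$ or their conjugates, multiplied by a function bounded by $C(1+\|\phi\|_\infty^2)$. Since $1-|\gamma|^2=\|\phi_\perp\|^2$, we obtain

$$
|F_j-\ell_j|\le C\big(1+\|\phi\|_\infty^2\big)\mathcal E. \tag{S12}
$$

*Step 4: closing the estimate.* As long as $\mathcal E\le1$, the following two bounds hold during a burst.

First, $\ell_j$ and $\dot\ell_j$ are bounded. This follows from Eq. (S10), since $\phi_0$ and $\Xi_j$ are Schwartz functions and $\phi$ is bounded in $L^2\cap L^4$. One integration by parts against $\cos\nu t$ then gives

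$$
\int_0^t b^{-2}(e^{\mp\delta}-1)\,\ell_j\,dt'=O(\nu^{-3}).
$$

Second, $\int\|\phi\|_\infty^2\,dt\le C$. Indeed, $E[\psi]$ is bounded by Eq. (S3), so the burst splits into a bounded number of intervals on which Eq. (S7) applies. On each interval, start $P_j$ and $R_j$ at the left endpoint with $\lambda=1$. The identity $p_j=\dot v_jP_j+\dot u_jR_j$ then bounds $\nabla\psi$ in $L^4_{t,\mathbf r}$. The embedding $W^{1,4}(\mathbb R^2)\subset L^\infty$ and the relation $\|\phi\|_\infty=b\|\psi\|_\infty$ give the claim.

With these bounds, Eqs. (S11) and (S12) and Gronwall's inequality show that, throughout a burst,

$$
\mathcal E(t)\le\big[\mathcal E(0)+C\nu^{-3}\big]e^{C\nu^{-2}}.
$$

Over at most $C\nu^2$ bursts, this gives $\mathcal E\le C/\nu$. For large $\nu$, continuity shows that $\mathcal E$ never reaches 1. This proves Lemma 3 and Theorem 2. ∎

## V. PROOF OF THEOREM 3

**Arbitrary coupling.** Equation (1) gives

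$$
\dot E=-\operatorname{Re}\big\langle(K-\mathbb 1)\mathbf r\psi,\mathbf p\psi\big\rangle\le\varepsilon\|\mathbf r\psi\|\,\|\mathbf p\psi\|\le\varepsilon E.
$$

Since $\xi^2+\eta^2+X^2+Y^2=h$, every quadrature has standard deviation at most $\sqrt{E_0}\,e^{\varepsilon t/2}$. Conjugate quadratures have uncertainty product at least $1/4$, which proves the second statement.

**Reduction to an area.** Let $g=0$. Each real solution of $\ddot{\mathbf u}+K\mathbf u=0$ defines a conserved operator $J=\mathbf u\cdot\mathbf p-\dot{\mathbf u}\cdot\mathbf r$. For ground-state initial data, its standard deviation is $|(\mathbf u,\dot{\mathbf u})(0)|/\sqrt2$.

At the final time $t$, write the two optimally squeezed quadratures as $J_1/\sqrt2$ and $J_2/\sqrt2$. Let $Q=(\mathbf u_1,\mathbf u_2)$ be the $2\times2$ matrix of the corresponding solutions. Since $J_1$ and $J_2$ commute, $Q^{\mathsf T}\dot Q$ is symmetric at all times. The phase-space vectors $(\mathbf u_i,\dot{\mathbf u}_i)$ span the area

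$$
\mathcal A=\det\big(Q^{\mathsf T}Q+\dot Q^{\mathsf T}\dot Q\big)^{1/2}.
$$

By Eq. (2), these vectors are orthonormal at time $t$, so $\mathcal A(t)=1$. An area is at most the product of its two side lengths, and therefore

$$
\Delta\xi_{\min}\,\Delta X_{\min}\ge\Delta_{\rm SQL}^2\,\frac{\mathcal A(0)}{\mathcal A(t)}. \tag{S13}
$$

**A modified area.** We use a matrix version of the extremal-norm method for switched linear systems [19]. Let $\hat w(z)=\omega_-^2$ for $z>\zeta$ and $\hat w(z)=\omega_+^2$ for $z\le\zeta$. Define the $C^1$ functions

$$
H(z)=\int_\zeta^z\frac{z'-\zeta}{z'^2+\hat w(z')}\,dz',\qquad \Gamma(z)=H(z)-\tfrac12\ln(1+z^2).
$$

Direct integration gives

$$
\Gamma(+\infty)=-\tfrac12\ln(\zeta^2+\omega_-^2)-\zeta t_-,\qquad \Gamma(-\infty)=-\tfrac12\ln(\zeta^2+\omega_+^2)+\zeta t_+ .
$$

These limits agree by Eq. (3), so $\Gamma$ is continuous on the circle $\mathbb R\cup\{\infty\}$. Its derivative is

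$$
\Gamma'=\frac{z(1-\hat w)}{(z^2+\hat w)(z^2+1)}-\frac{\zeta}{z^2+\hat w}.
$$

On a circle, the oscillation of a function is at most its total increase. Dropping the negative second term and integrating the positive part of the first gives

$$
\max\Gamma-\min\Gamma\le\ln(\omega_+/\omega_-). \tag{S14}
$$

Where $\det Q\ne0$, the matrix $Z=\dot QQ^{-1}$ is symmetric and obeys $\dot Z=-Z^2-K$. Set

$$
V=\ln\mathcal A+\operatorname{tr}\Gamma(Z)=\ln|\det Q|+\operatorname{tr}H(Z).
$$

Let $z_i$ be the eigenvalues of $Z$. Let $K_i\in[\omega_-^2,\omega_+^2]$ be the diagonal entries of $K$ in an orthonormal eigenbasis of $Z$. Then

$$
\dot V=\sum_{i=1}^2\Big[z_i-(z_i-\zeta)\frac{z_i^2+K_i}{z_i^2+\hat w(z_i)}\Big]\le2\zeta, \tag{S15}
$$

because the fraction is at least one for $z_i>\zeta$ and at most one for $z_i\le\zeta$.

**Passage through foci.** It remains to treat the zeros of $\det Q$. The numbers $(1+iz_i)/(1-iz_i)$ are the eigenvalues of the unitary matrix $(Q+i\dot Q)(Q-i\dot Q)^{-1}$, which is defined and continuous at all times. Since $\Gamma$ is continuous on the circle, $V$ extends continuously through these zeros.

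The zeros are also isolated. By the symmetry of $Q^{\mathsf T}\dot Q$, the matrix $\dot Q$ maps $\ker Q$ injectively into the orthogonal complement of the range of $Q$. Hence $\det Q$ vanishes to order exactly $\dim\ker Q$.

We may therefore integrate Eq. (S15) over $[0,t]$. Applying Eq. (S14) to both eigenvalues gives

$$
\frac{\mathcal A(t)}{\mathcal A(0)}\le\frac{\omega_+^2}{\omega_-^2}\,e^{2\zeta t}.
$$

Together with Eq. (S13), this is Eq. (15). ∎
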